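\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\begin{frontmatter}

\title{On totally self-similar sets with overlaps and the spectrum of the $\lambda$-Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
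Dajani, Kong and Yao proved that the attractor $E_\la$ of $\{x/3,(x+\la)/3,(x+2)/3\}$, $0<\la<1$, is totally self-similar exactly when $\la=1-3^{-m}$. We characterize total self-similarity for every iterated function system of similitudes on the line, with any number of maps, any ratios and any orientations. The characterization is made explicit for homogeneous systems and for all systems of three orientation preserving maps. We also determine the spectrum of $E_\la$ for every $\la$, and find that its values form the set $\{0\}\cup\{2/n:n\ge3\}$. Finally, we describe the generating systems of the totally self-similar sets in a two-parameter family, and we show that a totally self-similar set on the line, other than an interval, has exact overlaps as soon as two of its first-level intervals overlap.
\end{abstract}

\begin{keyword}
Self-similar sets with overlaps\sep totally self-similar\sep spectrum\sep generating iterated function systems\sep exact overlaps
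\end{keyword}

\end{frontmatter}

\section{Introduction}\label{s:intro}

This paper is about self-similar sets on the line whose pieces agree wherever they overlap. An \emph{iterated function system} (IFS) is a finite set $\Phi$ of contractive similitudes of $\R$. Its \emph{attractor} is the non-empty compact set $E$ with $E=\bigcup_{f\in\Phi}f(E)$ (cf.~\cite{Hut}). We assume that $E$ is not a point, and we always normalize so that its convex hull is $I:=[0,1]$.

We write $fg$ for $f\circ g$, and $|g|>0$ for the ratio of a similitude $g$. Let $\Phi^*$ be the set of all finite compositions of maps in $\Phi$, including the identity. The intervals $\phi(I)$ with $\phi\in\Phi^*$ are the \emph{basic intervals}. The following notion is due to Broomhead, Montaldi and Sidorov \cite{BMS}.

\begin{definition}
$E$ is \emph{totally self-similar} (with respect to $\Phi$) if
\[
\phi(E)=E\cap\phi(I)\quad\textrm{for all }\phi\in\Phi^*.
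\]
\end{definition}

The best known family of overlapping attractors consists of the \emph{$\la$-Cantor sets} $E_\la$, generated by $\set{x/3,(x+\la)/3,(x+2)/3}$ with $\la\in(0,1)$. Their measure and dimension were studied in \cite{Ken,RW,Hoc}. Dajani, Kong and Yao \cite[Theorem 1]{DKY} proved that $E_\la$ is totally self-similar if and only if $\la=1-3^{-m}$ for some $m\in\N$. Later Kong and Sun \cite{KS} classified the totally self-similar projections of the four corner Cantor sets, and Kong and Yao \cite{KY} studied a family which has exact overlaps but is not totally self-similar. Each of these papers treats one homogeneous family with three or four maps.

Our first result applies to every IFS. An interval is trivially totally self-similar, so only the case $E\ne I$ needs attention. A \emph{gap} of $E$ is a connected component of $I\setminus E$. A \emph{primary gap} of $\Phi$ is a connected component of $I\setminus\bigcup_{f\in\Phi}f(I)$. A \emph{formal gap} of $\Phi$ is an interval $\phi(H)$, where $\phi\in\Phi^*$ and $H$ is a primary gap. In general a formal gap may meet $E$.

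\begin{definition}\label{def:resolved}
An IFS $\Psi$ is \emph{resolved} if, for any distinct $f,g\in\Psi$ such that $f(I)\cap g(I)$ has more than one point, this intersection is a finite union of intervals of the following two types:
\begin{enumerate}[(a)]
\item $f\phi(I)$, where $f\phi=g\psi$ and $\phi,\psi\in\Psi^*$;
\item $f(G)$, where $f(G)=g(G')$ and $G,G'$ are formal gaps of $\Psi$.
\end{enumerate}
\end{definition}

\begin{main}\label{th:1}
Let $\Phi$ be an IFS with attractor $E\ne I$. Then $E$ is totally self-similar if and only if there is a resolved IFS $\Psi\supseteq\Phi$, mapping $I$ into itself, such that every primary gap of $\Phi$ is a formal gap of $\Psi$. Any such $\Psi$ has attractor $E$.
\end{main}

Thus total self-similarity always comes from finitely many identities between compositions, once finitely many redundant maps have been added. The added maps cannot be dispensed with. The theorem also makes total self-similarity decidable for systems with algebraic coefficients (see Remark \ref{rem:general}).

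For homogeneous systems the condition can be read off from the digits. Fix $\rho\in(0,1)$. A \emph{digit set} is a finite set $D$ with $\set{0,1-\rho}\subseteq D\subset[0,1-\rho]$, and we put $\Phi_D:=\set{\rho x+d:d\in D}$. As for finite words, we call $t\in(0,1-\rho]$ a \emph{period} of $D$ if
\[
(D+t)\cap[0,1-\rho]=D\cap[t,1-\rho].
\]
We call $D$ \emph{admissible} if for any $d,d'\in D$ with $0<d'-d<\rho$ the length of the corresponding overlap satisfies
\begin{equation}\label{eq:admissible}
\rho+d-d'=\rho^k(1-t)\quad\textrm{for some }k\in\N\textrm{ and some period }t\textrm{ of }D.
\end{equation}

\begin{main}\label{th:2}
Let $E\ne I$ be the attractor of $\Phi_D$. Then $E$ is totally self-similar if and only if $D$ is contained in an admissible digit set with the same attractor.
\end{main}

Remark \ref{rem:test} turns this into a test with a bounded number of steps.

Now take three orientation preserving maps with arbitrary ratios. If the first-level intervals have disjoint interiors, then the IFS is resolved and $E$ is totally self-similar. If two of them overlap and $E\ne I$, then the third is disjoint from both. After a reflection the IFS then takes the form
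\begin{equation}\label{eq:three}
f_1(x)=r_1x,\qquad f_2(x)=r_2x+t,\qquad f_3(x)=r_3x+1-r_3,
\end{equation}
where $r_i\in(0,1)$, $0\le t<r_1$, $\max\set{r_1,t+r_2}<1-r_3$, and $r_2<r_1$ if $t=0$.

\begin{main}\label{th:3}
The attractor of \eqref{eq:three} is totally self-similar if and only if one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $f_2$ is a composition of the maps $f_1$ and $f_3$;
\item $f_1f_3^k=f_2f_1^n$ for some $k,n\in\N$, that is, $t=r_1(1-r_3^k)$ and $r_2=r_1^{1-n}r_3^k$.
\end{enumerate}
\end{main}

Question 1 of \cite{DKY} asks about the attractor $E_{\rho,\la}$ of
\begin{equation}\label{eq:two}
f_1(x)=\rho x,\qquad f_2(x)=\rho(x+\la),\qquad f_3(x)=\rho x+1-\rho,
\end{equation}
where $\rho,\la\in(0,1)$ and $\rho(2+\la)<1$. Here (i) cannot occur and (ii) forces $k=n$. Hence
\begin{equation}\label{eq:two-tss}
E_{\rho,\la}\textrm{ is totally self-similar}\quad\Longleftrightarrow\quad\la=1-\rho^m\textrm{ for some }m\in\N.
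\end{equation}
The case $\rho=1/3$ is \cite[Theorem 1]{DKY}.

Our next topic is the spectrum, which measures how close two different basic intervals of the same level can be. For the IFS $\Phi$ in \eqref{eq:two} it is
\[
l_{\rho,\la}:=\inf\set{\rho^{-n}|\phi(0)-\psi(0)|:\ n\in\N,\ \phi,\psi\in\Phi^*,\ \phi\ne\psi,\ |\phi|=|\psi|=\rho^n}.
\]
In particular, $l_\la:=l_{1/3,\la}$ is the infimum of the non-zero values of $|\sum_{i=0}^{n-1}d_i3^i|$ with $n\in\N$ and $d_i\in\set{0,\pm\la,\pm(2-\la),\pm2}$.

By \cite[Theorem 2]{DKY}, $l_\la=0$ exactly for irrational $\la$. The same theorem shows that $l_\la=2/3$ in the totally self-similar case, that $l_\la\le\min\set{\la,1/2}$ otherwise, and it evaluates $l_\la$ when the numerator of $\la$ is $3^n$ or $2\cdot3^n$. Question 3 of \cite{DKY} asks for the set of all values of $l_\la$, and whether it is closed or discrete. We determine $l_\la$ in all remaining cases.

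\begin{main}\label{th:4}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item $l_{\rho,\la}\le1-\rho$, with equality if and only if $E_{\rho,\la}$ is totally self-similar.
\item Let $\la=p/q\in(0,1)$ be in lowest terms. Then
\[
l_\la=\begin{cases}
2/3&\textrm{if }\la=1-3^{-m}\textrm{ for some }m\in\N,\\
1/q&\textrm{if }p\textrm{ is odd},\\
2/q&\textrm{otherwise}.
\end{cases}
\]
\item $\set{l_\la:\la\in(0,1)}=\set{0}\cup\set{2/n:n\ge3}$. This set is closed, and $0$ is its only accumulation point.
\end{enumerate}
\end{main}

The lower bounds $1/q$ and $2/q$ hold for trivial arithmetic reasons. The content of (ii) is that they are attained at every rational $\la$ for which $E_\la$ is not totally self-similar.

A further problem, going back to Feng and Wang \cite{FW}, is to find all IFSs that generate a given set. For totally self-similar $E_{\rho,\la}$ it was solved by Yao and Li \cite{YL} when $\la=1-\rho$, and in \cite[Theorem 3]{DKY} when $\rho=1/3$. Wang \cite{Wang} treated three homogeneous maps without overlaps. We cover all parameters in \eqref{eq:two-tss}.

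\begin{main}\label{th:5}
Suppose $E_{\rho,\la}$ is totally self-similar. Then every similitude $g$ with $g(E_{\rho,\la})\subseteq E_{\rho,\la}$ is the identity or a composition of the maps in \eqref{eq:two}.
\end{main}

Finally, an IFS has an \emph{exact overlap} if two different finite words over it define the same map. Question 2 of \cite{DKY} asks whether a totally self-similar set with intersecting pieces must have an exact overlap. Taken literally the answer is no (see Remark \ref{rem:exact}), but on the line there are only two obvious obstructions.

\begin{main}\label{th:6}
Let $E\ne I$ be totally self-similar with respect to $\Phi$. Then $\Phi$ has an exact overlap if and only if $f(I)\cap g(I)$ has more than one point for some distinct $f,g\in\Phi$.
\end{main}

The paper is organized as follows. Section \ref{s:tss} contains the proofs of Theorems \ref{th:1}, \ref{th:2} and \ref{th:3}. Theorem \ref{th:4} is proved in Section \ref{s:spectrum} and Theorem \ref{th:5} in Section \ref{s:generating}. In Section \ref{s:final} we prove Theorem \ref{th:6} and list some questions that remain open.

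\section{When $E$ is totally self-similar}\label{s:tss}

Let $\Phi$ be an IFS with attractor $E$. Denote by $\M$ the set of all similitudes $g$ of $\R$ such that
\[
g(E)=E\cap g(I).
\]
This set depends only on $E$.

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item The endpoints of basic intervals and of formal gaps lie in $E$. Every point of $I\setminus E$ lies in a formal gap.
\item If $g,g'\in\M$, then $gg'\in\M$. If moreover $g'(I)\subseteq g(I)$, then $g^{-1}g'\in\M$.
\item Each $g\in\M$ maps the gaps of $E$ bijectively onto the gaps of $E$ contained in $g(I)$.
\item If $E\ne I$ and $\delta>0$, then only finitely many $g\in\M$ satisfy $|g|\ge\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in (i) holds because $0,1\in E$. If $x\in I\setminus E$, take a longest composition $\phi$ with $x\in\phi(I)$. Then $\phi^{-1}(x)$ lies in a primary gap.

For (ii), note that $g'(I)\subseteq I$, so $gg'(E)=g(E)\cap gg'(I)=E\cap gg'(I)$. If $g'(I)\subseteq g(I)$, then $g'(E)=E\cap g'(I)=g(E)\cap g'(I)$, and we apply $g^{-1}$.

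Part (iii) is immediate. For (iv), fix a gap $G$. Then $g(G)$ is one of the finitely many gaps of length at least $\delta|G|$, and only two similitudes map a given interval onto another.
\end{proof}

The next proposition is essentially contained in \cite[Proposition 2.1 and Remark 2.2]{DKY}.

\begin{proposition}\label{prop:equiv}
The following statements are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $E$ is totally self-similar.
\item $\Phi\subseteq\M$.
\item No formal gap of $\Phi$ meets $E$.
\end{enumerate}
When they hold, the gaps of $E$ are exactly the formal gaps of $\Phi$.
\end{proposition}
\begin{proof}
Lemma \ref{lem:basic} (ii) gives (i) $\Leftrightarrow$ (ii). Primary gaps are gaps, so (i) $\Rightarrow$ (iii) follows from Lemma \ref{lem:basic} (iii). Assume (iii), and let $x\in E\cap\phi(I)$ with $\phi\in\Phi^*$. Then $\phi^{-1}(x)$ lies in no formal gap, so it lies in $E$. This proves (i). The last statement follows from (iii) and Lemma \ref{lem:basic} (i).
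\end{proof}

The sufficiency in Theorems \ref{th:1}--\ref{th:3} rests on the following lemma.

\begin{lemma}\label{lem:resolved}
If $\Phi$ is resolved, then $E$ is totally self-similar.
\end{lemma}
\begin{proof}
Suppose that some formal gap meets $E$. Only finitely many formal gaps exceed any given positive length, so there is a longest one that meets $E$. Call it $G$, and take $x\in G\cap E$.

Since $G$ is not primary, $G=f(G_0)$ for some $f\in\Phi$ and some formal gap $G_0$. As $G_0$ is longer than $G$, it is a gap of $E$. Therefore $x\notin f(E)$, and $x\in g(E)$ for some $g\in\Phi\setminus\set f$. The point $x$ is interior to $f(I)$, so $f(I)\cap g(I)$ has more than one point. Hence $x$ lies in an interval of type (a) or (b) in Definition \ref{def:resolved}.

For type (a) we have $x=f\phi(z)=g\psi(z)$ with $z\in I\setminus E$, and $z$ lies in a formal gap. So for either type there are formal gaps $G_1,G_2$ with
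\[
x\in f(G_1)=g(G_2).
\]
The interval $G_1$ meets the gap $G_0$ and has its endpoints in $E$, so $G_1\supseteq G_0$. It follows that $|G_2|>|g(G_2)|\ge|G|$. But $g^{-1}(x)\in G_2\cap E$, which contradicts the choice of $G$.
\end{proof}

For the necessity we show that $\M$ is finitely generated. Under the strong separation condition, an analogous statement for self-embeddings follows from the work of Elekes, Keleti and M\'ath\'e \cite{EKM}.

\begin{lemma}\label{lem:generate}
Let $E\ne I$ be totally self-similar. Then there is an IFS $\Psi$ with $\Phi\subseteq\Psi\subseteq\M$ such that every contraction in $\M$ belongs to $\Psi^*$.
\end{lemma}
\begin{proof}
Let $V$ be the finite set of endpoints of the intervals $f(I)$, $f\in\Phi$. For each $x\in V$ choose, if there is one, a contraction $g_x\in\M$ such that $x$ is interior to $g_x(I)$. Take $\delta>0$ smaller than all ratios in $\Phi$, and smaller than the distance from each such $x$ to the endpoints of $g_x(I)$. Put
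\[
\Psi:=\set{g\in\M:\delta\le|g|<1}.
\]
This set is finite by Lemma \ref{lem:basic} (iv), and it contains $\Phi$ and all the maps $g_x$.

Let $g\in\M$ with $|g|<\delta$. We claim that $g(I)\subseteq\psi(I)$ for some $\psi\in\Psi$. If the interior of $g(I)$ contains a point $x\in V$, then $g_x$ is defined and we may take $\psi=g_x$. Suppose it contains no point of $V$. It does contain points of $E$, so it meets $f(I)$ for some $f\in\Phi$. Then $g(I)\subseteq f(I)$, and the claim follows.

By Lemma \ref{lem:basic} (ii) we have $g=\psi g'$ with $g'\in\M$. Moreover $|g|/r\le|g'|<1$, where $r<1$ is the largest ratio in $\Psi$. Repeating this step finitely many times gives $g\in\Psi^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
We begin with the sufficiency. Let $K$ be the attractor of $\Psi$. Since $E\subseteq K\subseteq I$, its convex hull is $I$. By Lemma \ref{lem:resolved} it is totally self-similar with respect to $\Psi$, so it misses the primary gaps of $\Phi$. Therefore
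\[
K=\bigcup_{f\in\Phi}K\cap f(I)=\bigcup_{f\in\Phi}f(K).
\]
Thus $K=E$ and $\Phi\subseteq\Psi\subseteq\M$, as required.

For the necessity, take $\Psi$ from Lemma \ref{lem:generate}. Its attractor is $E$. By Proposition \ref{prop:equiv} its formal gaps are the gaps of $E$, and these include the primary gaps of $\Phi$. It remains to show that $\Psi$ is resolved.

Let $f,g\in\Psi$ be distinct, and suppose that $O:=f(I)\cap g(I)$ has more than one point. The left endpoint of $O$ is the left endpoint of $f(I)$ or of $g(I)$. Since $0,1\in E$, it is the left endpoint of arbitrarily short basic intervals. The same applies on the right. So there are basic intervals $B_0,B_1\subsetneq O$ containing the left and the right endpoint of $O$, respectively.

Cover $E$ by finitely many basic intervals, each shorter than both $B_0$ and $B_1$. Those which meet $O\setminus(B_0\cup B_1)$ lie in $O$. Hence $E\cap O$ is covered by finitely many intervals $\chi(I)\subsetneq O$ with $\chi\in\Psi^*$, and the rest of $O$ is a finite union of gaps.

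For each such $\chi$, the maps $f^{-1}\chi$ and $g^{-1}\chi$ are contractions in $\M$, so they belong to $\Psi^*$. Thus $\chi(I)$ is of type (a). For each gap $G\subset O$, the intervals $f^{-1}(G)$ and $g^{-1}(G)$ are gaps, and therefore formal gaps of $\Psi$. Thus $G$ is of type (b).
\end{proof}

\begin{remark}\label{rem:general}\mbox{}
\begin{itemize}
\item One cannot always take $\Psi=\Phi$. Let $f(x)=x/3$, $f'(x)=(x+2)/3$ and $g(x)=f^2f'(1-x)=(3-x)/27$. These maps generate the middle-third Cantor set and belong to $\M$. The point $1/9\in E$ lies in $f(I)\cap g(I)$. If $1/9\in f\phi(I)$, then $\phi$ is the identity or of the form $f(f')^n$, so $f\phi$ preserves orientation. If $1/9\in g\psi(I)$, then $\psi=f^n$, so $g\psi$ reverses orientation. Hence $\set{f,f',g}$ is not resolved.
\item Suppose $\Phi$ has algebraic coefficients and $E\ne I$. If $E$ is totally self-similar, then the maps of $\M$ have algebraic coefficients too, because they send formal gaps onto formal gaps. So an exhaustive search finds $\Psi$ together with the identities of Theorem \ref{th:1}. If $E$ is not totally self-similar, then an exhaustive search finds a formal gap containing a point $\phi(0)$ with $\phi\in\Phi^*$. Running both searches decides the question.
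\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:2}]
In this proof we write $f_d(x)=\rho x+d$. For the sufficiency, by Lemma \ref{lem:resolved} and Proposition \ref{prop:equiv} it is enough to show that $\Phi_D$ is resolved whenever $D$ is admissible. Call $\ell\in(0,1)$ \emph{matched} if $[0,\ell]$ is a finite union of basic intervals $\phi(I)$ with $\phi+(1-\ell)\in\Phi_D^*$, and of formal gaps $G$ for which $G+(1-\ell)$ is also a formal gap.

Let $t$ be a period of $D$. Then $1-\rho-t\in D$. So $[0,1-t]$ is the union of the intervals $f_d(I)$ with $d\in D\cap[0,1-\rho-t]$ and of the primary gaps between them. Translation by $t$ takes consecutive digits in this range to consecutive digits. Hence $1-t$ is matched. Moreover, if $\ell$ is matched, then so is $\rho\ell$, because
\[
f_0(x)+1-\rho\ell=f_{1-\rho}(x+1-\ell).
\]
Now let $d,d'\in D$ with $0<d'-d<\rho$, and define $\ell$ by $\rho\ell=\rho+d-d'$. Then
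\begin{equation}\label{eq:overlap}
f_d(I)\cap f_{d'}(I)=f_{d'}([0,\ell])\quad\textrm{and}\quad f_{d'}(x)=f_d(x+1-\ell).
\end{equation}
By \eqref{eq:admissible} we have $\ell=\rho^{k-1}(1-t)$, so $\ell$ is matched. By \eqref{eq:overlap} this gives the decomposition required in Definition \ref{def:resolved}.

For the necessity, put $D^*:=\set{d\in\R:f_d\in\M}$. By Lemma \ref{lem:basic} (iv) this is a digit set. It contains $D$ and has attractor $E$. We show that it is admissible. Let $d,d'\in D^*$ with $0<d'-d<\rho$, and define $\ell$ as before. Since $f_d,f_{d'}\in\M$, it follows from \eqref{eq:overlap} that
\begin{equation}\label{eq:border}
E\cap[1-\ell,1]=(E\cap[0,\ell])+1-\ell.
\end{equation}
If $\ell<\rho$, then $f_0,f_{1-\rho}\in\M$ give
\[
E\cap[0,\ell]=f_0(E\cap[0,\ell/\rho]),\qquad E\cap[1-\ell,1]=f_{1-\rho}(E\cap[1-\ell/\rho,1]).
\]
So \eqref{eq:border} also holds with $\ell/\rho$ in place of $\ell$. Write $\ell=\rho^{k-1}(1-t)$ with $k\in\N$ and $1-t\in[\rho,1)$. By iteration, \eqref{eq:border} holds with $1-t$ in place of $\ell$. For $c\in[0,1-\rho-t]$ this gives $E\cap f_{c+t}(I)=(E\cap f_c(I))+t$, so $c\in D^*$ if and only if $c+t\in D^*$. Thus $t$ is a period of $D^*$, and \eqref{eq:admissible} holds.
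\end{proof}

\begin{remark}\label{rem:test}
Each overlap determines the numbers $k$ and $t$ in \eqref{eq:admissible} uniquely. Starting from $D$, keep adding the digits in $[0,1-\rho]$ that are needed to make all these $t$ periods. Let $h$ be the length of a primary gap of $\Phi_D$. If $E$ is totally self-similar, every added digit lies in $D^*$, and $\#D^*\le1/(\rho h)$ by Lemma \ref{lem:basic} (iii). So $E$ is totally self-similar if and only if the process ends with a set $\overline D$ of at most $1/(\rho h)$ digits, and the primary gaps of $\Phi_D$ are formal gaps of $\Phi_{\overline D}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:3}]
Put $O:=f_1(I)\cap f_2(I)$. In case (i) we have $f_2=f_1\phi$ with $\phi\in\Phi^*$, so $O=f_1\phi(I)$. In case (ii) the interval $f_1f_3^k(I)=f_2f_1^n(I)$ has endpoints $t$ and $r_1$, so it equals $O$. In both cases the IFS is resolved, and Lemma \ref{lem:resolved} applies.

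Conversely, let $E$ be totally self-similar. There is exactly one primary gap $H$. We use twice that an orientation preserving similitude is determined by the image of $H$.

Suppose first that $f_2(I)\subseteq f_1(I)$. Then $f_2(E)\subseteq f_1(E)$, so $E$ is the attractor of $\set{f_1,f_3}$, whose primary gap is again $H$. By Proposition \ref{prop:equiv} the gap $f_2(H)$ equals $\phi(H)$ for some $\phi\in\set{f_1,f_3}^*$. Hence $f_2=\phi$, which is (i).

Otherwise $0<t<r_1<t+r_2$ and $O=[t,r_1]$. Let $k\ge0$ be the largest integer with $O\subseteq f_1f_3^k(I)$, and write $O=f_1f_3^k([s,1])$. Then $s\in E$, since $t\in E$ and $f_1f_3^k\in\M$. By the maximality of $k$ we have $s\notin f_3(I)$. So $H\subset[s,1]$, and the gap $f_1f_3^k(H)$ lies in $f_2(I)$. By Lemma \ref{lem:basic} (iii) and Proposition \ref{prop:equiv} it equals $f_2\phi(H)$ for some $\phi\in\Phi^*$. Therefore $f_1f_3^k=f_2\phi$.

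It follows that $f_1f_3^k(I)\subseteq O$, and so $f_2\phi(I)=f_1f_3^k(I)=O$. Comparing left endpoints gives $\phi(0)=0$, which forces $\phi=f_1^n$ because $t>0$. Finally $k,n\ge1$, since $O$ is neither $f_1(I)$ nor $f_2(I)$. This is (ii).
\end{proof}

\section{The spectrum of $E_\la$}\label{s:spectrum}

Let $\la\in(0,1)$ be rational, and write $\la=2a/b$ with $a,b$ coprime positive integers, so that $a<b/2$. Put
\[
\Delta:=\set{0,\pm a,\pm(b-a),\pm b},\qquad X:=\set{\sum_{i=0}^{n-1}d_i3^i:\ d_i\in\Delta,\ n\in\N}.
\]
Then $l_\la$ is $2/b$ times the least positive element of $X$. The main work in this section is to prove the following.

\begin{proposition}\label{prop:X}
If $\la\ne1-3^{-m}$ for all $m\in\N$, then $X=\Z$.
\end{proposition}

Clearly $0\in X=-X$ and $3X+\Delta\subseteq X$. Let $J:=\Z\cap[-b/2,b/2]$. Since $\Delta$ meets every residue class modulo $3$, every integer $z$ can be written as $3y+d$ with $y\in\Z$ and $d\in\Delta$. Here $|y|<|z|$ if $z\notin J$. So by induction on $|z|$,
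\begin{equation}\label{eq:J}
J\subseteq X\quad\Longrightarrow\quad X=\Z.
\end{equation}
At most one of $a$, $b-a$ and $b$ is divisible by $3$, and we separate the cases accordingly. The first case follows from a known tiling theorem.

\begin{lemma}\label{lem:tile}
If none of $a$, $b-a$, $b$ is divisible by $3$, then $X=\Z$.
\end{lemma}
\begin{proof}
The set $\set{0,a,b}$ is a complete residue system modulo $3$, and $\gcd(a,b)=1$. Let $T$ be the compact set with $3T=T+\set{0,a,b}$. By the one-dimensional theorem of Gr\"ochenig and Haas \cite{GH} (see also \cite{Ken}), these two properties imply that the integer translates of $T$ cover $\R$ and that any two of them meet in a Lebesgue null set. In particular, $T$ has measure one.

We have $3^nT=T+Y_n$, where $Y_n\subset\Z$ and $Y_n-Y_n\subseteq X$. Suppose $z\in\Z\setminus X$. Then $Y_n$ and $Y_n+z$ are disjoint, so $T\cap(T+3^{-n}z)$ is null for every $n$. This is impossible, because the measure of $T\cap(T+s)$ tends to one as $s\to0$.
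\end{proof}

The next proof uses multiplication by $3$ modulo $b$. The inverse of this map was used by Rao and Wen \cite{RW}; see also \cite[Lemma 3.1]{DKY}.

\begin{lemma}\label{lem:3a}
If $a$ or $b-a$ is divisible by $3$, then $X=\Z$.
\end{lemma}
\begin{proof}
We have $3\nmid b$ and $\Delta=\set{0,\pm3k,\pm(b-3k),\pm b}$, where $0<k<b/3$ and $\gcd(k,b)=1$. Define $\tau:J\to J$ by
\[
\tau(y)=\begin{cases}3y+b&\textrm{if }y<-b/6,\\ 3y&\textrm{if }|y|<b/6,\\ 3y-b&\textrm{if }y>b/6.\end{cases}
\]
This map is injective modulo $b$, and it fixes $\pm b/2$ when $b$ is even. So it is a permutation of $J$. It maps $X\cap J$ into itself, hence onto itself. Therefore $\tau(y)\in X$ implies $y\in X$.

If $y\in J$ and $y\ge-b/6$, then $\tau(y)-3(y-k)\in\set{3k,3k-b}\subset\Delta$. For such $y$ we conclude that $y-k\in X$ implies $y\in X$. By symmetry, if $y\in J$ and $y\le b/6$, then $y+k\in X$ implies $y\in X$. Let
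\[
U:=\set{u\in\Z:\ (u+k\Z)\cap J\subseteq X}.
\]
Moving up and down from $x$ in steps of $k$, we obtain
\begin{equation}\label{eq:U}
x\in X\textrm{ and }|x|\le b/6+k\quad\Longrightarrow\quad x\in U.
\end{equation}

In particular $0\in U$. Take $u\in U$ and $\ep\in\set{0,\pm1}$, and choose $y\in u+k\Z$ with $|y+\ep b/3|\le k/2$. Then $|y|\le b/3+k/2<b/2$, so $y\in X$. Thus $x:=3y+\ep b\in X$, and $|x|\le3k/2<b/6+k$. By \eqref{eq:U} we get $x\in U$, and hence $3u+\ep b\in U$.

Every integer has a base $3$ expansion with digits $0,\pm1$. It follows that $b\Z\subseteq U$. Since $U=U+k$ and $\gcd(k,b)=1$, we have $U=\Z$. Now apply \eqref{eq:J}.
\end{proof}

It remains to treat the case $3\mid b$, which contains the exceptional parameters. We work on the circle $\T=\R/\Z$, and for $S\subset\T$ we write $3S=\set{3s:s\in S}$. A \emph{triple} is a coset of $\set{0,1/3,2/3}$. For a finite set $S\subset\T$, let $F(S)$ be the union of the triples contained in $S$, and let $P(S):=S\setminus F(S)$.

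Let $\al\in(0,1/2)$ be a rational number whose reduced denominator $n$ is divisible by $3$. Let $\Omega$ be one of the two subsets $\frac1n\Z$ and $\frac12+\frac1n\Z$ of $\T$, and put $\Omega_0:=3\Omega$. Then $\Omega$ is a union of triples. It is also the disjoint union of $\Omega_0$, $\Omega_0+\al$ and $\Omega_0-\al$, and these three sets are cosets of $3\al\Z$.

\begin{definition}
A set $S\subseteq\Omega$ is \emph{$\al$-stable} if
\[
P(S)\subset(-\al/3,\al/3),\qquad 3S\subseteq S,\qquad 3F(S)\pm\al\subseteq S.
\]
\end{definition}

\begin{lemma}\label{lem:stable}
Suppose $3\mid b$. Let $\al=a/b$ and $\Omega=\frac12+\frac1b\Z$. Then the subset
\[
S:=\set{\frac12+\frac xb:\ x\in X\cap J}
\]
of $\Omega$ is $\al$-stable.
\end{lemma}
\begin{proof}
Let $s=1/2+x/b\in[0,1]$ with $x\in X\cap J$. One of $3x$ and $3x\pm b$ lies in $J$, so $3s\in S$. If $-b/2\le3x+a\le3b/2$, then one of $3x+a$ and $3x-(b-a)$ lies in $J$, so $3s+\al\in S$. This condition on $x$ is equivalent to $(1-\al)/3\le s\le1-\al/3$. Using also $S=-S$, we find that for $s\in S$,
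\[
3s+\al\in S\ \textrm{ unless }s\in A,\qquad 3s-\al\in S\ \textrm{ unless }s\in-A,
\]
where $A:=(-\al/3,(1-\al)/3)\subset\T$. The arcs $A$ and $-A$ are open and have length $1/3$, so each contains at most one point of any triple. Their intersection is $(-\al/3,\al/3)$.

For a triple $C\subseteq\Omega$ with $3C=\set y$, put $B(C):=\set{y-\al,y,y+\al}$. If $S$ contains at least two points of $C$, then $B(C)\subseteq S$. If $S\cap C=\set s$, then $y\in S$, and $B(C)$ contains a second point of $S$ unless $s\in(-\al/3,\al/3)$. In all cases
\begin{equation}\label{eq:count}
\#(S\cap B(C))\ge\#(S\cap C).
\end{equation}
Both the triples $C$ and the sets $B(C)$ partition $\Omega$. So both sides of \eqref{eq:count} sum to $\#S$, and equality holds for every $C$. Therefore no triple meets $S$ in exactly two points, and $S\cap C=\set s$ forces $s\in(-\al/3,\al/3)$. This proves the lemma.
\end{proof}

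The next lemma is proved by passing from an $\al$-stable set to a $(3\al-1)$-stable set.

\begin{lemma}\label{lem:descent}
Suppose $S\subseteq\Omega$ is $\al$-stable and is none of $\emptyset$, $\set0$ and $\Omega$. Then $2\al=1-3^{-m}$ for some $m\in\N$.
\end{lemma}
\begin{proof}
We use induction on the denominator $n$ of $\al$. Write $F=F(S)$, $P=P(S)$ and $S':=3F\subseteq\Omega_0$. If $F$ were empty, then $3S\subseteq S\subset(-1/6,1/6)$ would give $S\subseteq\set0$. Also $F\ne\Omega$. Hence
\begin{equation}\label{eq:proper}
\emptyset\ne S'\ne\Omega_0.
\end{equation}
The set $P$ lies in an arc shorter than $1/3$, so $\#(3P)=\#P$. The four sets $S'-\al$, $S'+\al$, $S'$ and $3P$ are pairwise disjoint subsets of $S$, and together they have $\#F+\#P=\#S$ points. So they partition $S$. In particular, for each choice of sign,
\begin{equation}\label{eq:cosets}
S\cap(\Omega_0\pm\al)=S'\pm\al.
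\end{equation}

Step 1. We show that $9\mid n$. If not, every triple in $\Omega$ meets each of $\Omega_0$, $\Omega_0+\al$ and $\Omega_0-\al$ exactly once. Then $F\cap(\Omega_0\pm\al)$ has $\#S'$ points, so it equals $S'\pm\al$ by \eqref{eq:cosets}. Multiplying by $3$ gives
\[
3S'+3\al=S'=3S'-3\al.
\]
Thus $S'=S'+6\al$. Take $y\in S'$. Since $y\in\Omega_0$, we have $2y\in6\al\Z$ in $\T$, and so $3y\in S'$. Also $3y+3\al\in S'$. Therefore $S'\supseteq3y+3\al\Z=\Omega_0$, contradicting \eqref{eq:proper}.

Step 2. Since $9\mid n$, each of $\Omega_0$ and $\Omega_0\pm\al$ is a union of triples. Write $F'=F(S')$ and $P'=P(S')$. By \eqref{eq:cosets},
\begin{equation}\label{eq:FP}
F'\pm\al\subseteq F\quad\textrm{and}\quad P'\pm\al\subseteq P.
\end{equation}
We claim that $S'\subseteq F$. Indeed, $F'\subseteq F$ because $S'\subseteq S$. If $y\in P'$, then $y+\al\in P$. The points $y$ and $y+\al$ cannot both lie in $(-\al/3,\al/3)$, so $y\in S\setminus P=F$. Multiplying by $3$ in this claim and in \eqref{eq:FP}, we obtain
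\begin{equation}\label{eq:derived}
3S'\subseteq S'\quad\textrm{and}\quad3F'\pm3\al\subseteq S'.
\end{equation}
It follows that $P'\ne\emptyset$. For otherwise $S'$ is invariant under $y\mapsto3y+3\ep\al$ for each $\ep\in\set{0,\pm1}$. Then for $y\in S'$ and $j\in\N$ it contains $3^jy+3i\al$ for all integers $|i|<3^j/2$, and so $S'=\Omega_0$.

Step 3. Let $y\in P'$. By \eqref{eq:FP} both $y+\al$ and $y-\al$ lie in $(-\al/3,\al/3)$. So the distance from $2\al$ to $\Z$ is less than $2\al/3$, which forces $\al>3/8$. Put
\[
\eta:=\frac12-\al\in\left(0,\frac18\right),\qquad\al':=3\al-1=\frac12-3\eta\in\left(0,\frac12\right).
\]
The denominator $n/3$ of $\al'$ is divisible by $3$. Represent $y+1/2$ by $s\in[-1/2,1/2]$. Both $s+\eta$ and $s-\eta$ lie in $(-1/6,1/6)$ modulo one. As $\eta<1/8$, they lie in this interval as real numbers, and so $|s|<1/6-\eta=\al'/3$.

Translation by $1/2$ maps triples to triples and commutes with multiplication by $3$. Together with \eqref{eq:derived}, this shows that $S'+1/2$ is an $\al'$-stable subset of $\Omega_0+1/2$. By \eqref{eq:proper} it is non-empty and proper.

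If $S'+1/2\ne\set0$, the induction hypothesis gives $2\al'=1-3^{-m}$, and then $2\al=1-3^{-m-1}$. Otherwise $S'=\set{1/2}$, so $F=\set{1/6,1/2,5/6}$ and $\eta=1/2-\al\in S$. Let $j$ be the least positive integer with $3^j\eta\ge1/6$. The point $3^j\eta\in[1/6,1/2)$ lies in $S$ but not in $P$, so it equals $1/6$. Hence $2\al=1-2\eta=1-3^{-j-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:X}]
By Lemmas \ref{lem:tile} and \ref{lem:3a} we may assume $3\mid b$. The set $S$ of Lemma \ref{lem:stable} contains $1/2$, and $2\al=\la$. So $S=\Omega$ by Lemma \ref{lem:descent}. Since $X=-X$, this means that $J\subseteq X$, and \eqref{eq:J} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
(i) Choose $j\ge0$ with $\rho^{j+1}\le1-\la<\rho^j$. Then
\[
\rho^{-j-1}\left(f_2f_1^j(0)-f_1f_3^j(0)\right)=1-(1-\la)\rho^{-j}\in(0,1-\rho],
\]
and the value $1-\rho$ occurs only if $\la=1-\rho^{j+1}$. So $l_{\rho,\la}\le1-\rho$, and by \eqref{eq:two-tss} the inequality is strict unless $E=E_{\rho,\la}$ is totally self-similar.

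Suppose that $E$ is totally self-similar and $l_{\rho,\la}<1-\rho$. Then there are $\phi,\psi\in\Phi^*$ and $s\in(0,1-\rho)$ with $\psi(x)=\phi(x+s)$. Since $\psi(0)\in E\cap\phi(I)$, we have $s\in E$. So the primary gap $H=(\rho(1+\la),1-\rho)$ lies in $[s,1]$, and the gap $\phi(H)$ lies in $\psi(I)$. Hence $\psi^{-1}\phi(H)=H-s$ is a gap. This is impossible, because by Proposition \ref{prop:equiv} every gap other than $H$ is shorter than $H$.

(ii) If $\la=1-3^{-m}$, then $l_\la=2/3$ by (i); note that the numerator of such a $\la$ is even. Otherwise $l_\la=2/b$ by Proposition \ref{prop:X}. Here $b=2q$ if $p$ is odd, and $b=q$ if $p$ is even.

(iii) For irrational $\la$ we have $l_\la=0$ by \cite[Theorem 2 (i)]{DKY}. For rational $\la$, the value $l_\la$ is $2/3$ or $2/b$ with $b\ge3$. Finally $l_{2/n}=2/n$ for every $n\ge3$.
\end{proof}

\section{Generating IFSs for $E_{\rho,\la}$}\label{s:generating}

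In this section $\Phi$ is the IFS \eqref{eq:two}, and $E=E_{\rho,\la}$ is totally self-similar. Let $H=(\rho(1+\la),1-\rho)$ be the primary gap, and let $h$ be its length. The gaps of $E$ are the intervals $\phi(H)$ with $\phi\in\Phi^*$. In particular every basic interval contains a gap, so $E$ has empty interior. As in \cite{DKY,Wang}, we compare the gaps of $g(E)$ with those of $E$.

\begin{lemma}\label{lem:bridge}
Let $j\ge0$, and let $K$ be a closed interval with endpoints in $E$. If $K$ contains no gap of length at least $\rho^jh$, then $|K|\le\rho^{j+1}(2+\la)$.
\end{lemma}
\begin{proof}
Every gap in $K$ has the form $\psi(H)$ with $|\psi|<\rho^j$. So $K$ is covered by the basic intervals $\phi(I)$ with $|\phi|=\rho^j$. For each of them, the gap $\phi(H)$ is disjoint from $K$. If it lies to the left of $K$, then $\phi(I)\cap K$ is within distance $\rho^{j+1}$ of $\min K$. If it lies to the right, then $\phi(I)\cap K$ is within distance $\rho^{j+1}(1+\la)$ of $\max K$. The bound follows.
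\end{proof}

\begin{lemma}\label{lem:theta}
Let $g$ be a similitude with $g(E)\subseteq E$. Then there is $\phi\in\Phi^*$ such that
\[
\phi(H)\subseteq g(H)\quad\textrm{and}\quad1\le|g|/|\phi|<\rho^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $\phi(H)$ be a longest gap of $E$ in $g(I)$. Write $|\phi|=\rho^j$ and $|g|=\theta\rho^j$. Each gap of $E$ in $g(I)$ lies in a gap of $g(E)$, so $\theta\ge1$. Also $\theta<1/\rho$. For $j=0$ this holds because $|g|\le1$. For $j\ge1$, Lemma \ref{lem:bridge} gives $|g|\le\rho^j(2+\la)<\rho^{j-1}$.

Therefore all gaps of $g(E)$ other than $g(H)$ are shorter than $\rho^jh$. It follows that $\phi(H)\subseteq g(H)$, and that Lemma \ref{lem:bridge} applies to $K=g([0,\rho(1+\la)])$. Since $\la\ge1-\rho$ by \eqref{eq:two-tss}, we get
\[
\theta\le\frac{2+\la}{1+\la}\le\frac{3-\rho}{2-\rho}.
\]
Now $\rho(3-\rho)\le\rho(2+\la)<1$, and this is equivalent to $3-\rho<(2-\rho)^2$. Hence
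\[
\rho\theta^2\le\rho(3-\rho)\cdot\frac{3-\rho}{(2-\rho)^2}<1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:5}]
Take $\phi$ from Lemma \ref{lem:theta}, and put $\theta=|g|/|\phi|$. If $\theta>1$, then $\theta^n\in[\rho^{-1/2},\rho^{-1})$ for some $n\in\N$. This contradicts Lemma \ref{lem:theta} applied to $g^n$. So $\theta=1$ and $g(H)=\phi(H)$. Thus either $g=\phi$, or $g=\phi R$, where $R$ is the reflection in the midpoint of $H$.

Suppose $g=\phi R$. Since $Rf_3(I)=f_2(I)$, we have
\[
gf_3(E)\subseteq E\cap\phi f_2(I)=\phi f_2(E).
\]
So the involution $f_2^{-1}Rf_3(x)=1-x$ maps $E$ into itself, and hence onto itself. It must then preserve the unique longest gap $H$. This gives $\rho(1+\la)=\rho$, which is false. Therefore $g=\phi$.
\end{proof}

\section{Exact overlaps and final remarks}\label{s:final}

\begin{proof}[Proof of Theorem \ref{th:6}]
If the intervals $f(I)$, $f\in\Phi$, have disjoint interiors, then different words clearly define different maps. Conversely, suppose that $O:=f(I)\cap g(I)$ has more than one point for some distinct $f,g\in\Phi$, and that $\Phi$ has no exact overlap. Then we may identify $\Phi^*$ with the set of finite words over $\Phi$.

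For a gap $G$, let $N(G)$ be the number of $\phi\in\Phi^*$ such that $\phi^{-1}(G)$ is a primary gap. By Proposition \ref{prop:equiv} we have $N(G)\ge1$. On the other hand, $N(G)$ is at most twice the number of primary gaps. So we may choose $G$ with $N(G)$ maximal.

We may assume that $O$ and $f(I)$ have the same left endpoint. Then $f\psi(I)\subseteq O$ for some $\psi\in\Phi^*$. Consider the gap $G':=f\psi(G)$. If $\phi$ is counted by $N(G)$, then $f\psi\phi$ is counted by $N(G')$. Since $G'\subset g(I)$, the interval $g^{-1}(G')$ is also a gap, so $N(G')$ counts at least one word beginning with $g$. Hence $N(G')>N(G)$, a contradiction.
\end{proof}

\begin{remark}\label{rem:exact}
Each of the following systems has a totally self-similar attractor with intersecting pieces, and has no exact overlap.
\begin{itemize}
\item The IFS $\set{x/4,(x+1)/4,(x+3)/4}$, in which two first-level intervals meet in one point.
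\item The IFS $\set{\rho x,\rho x+1-\rho}$ with $\rho\in(1/2,1)$ transcendental, whose attractor is $I$.
\item The planar system $\set{(z+d)/3:d\in\set{0,2}\times\set{0,1,\xi,2}}$ with $\xi\in(0,2)$ irrational, where $I$ is replaced by the convex hull $[0,1]^2$. Its attractor is the product of the middle-third Cantor set with $[0,1]$. So Theorem \ref{th:6} does not extend as it stands to the plane.
\end{itemize}
\end{remark}

We close with three questions that are not settled here.

\begin{question}
Theorem \ref{th:1} applies to maps that reverse orientation, but Theorem \ref{th:3} does not. What is the explicit list of totally self-similar systems of three maps when reflections are allowed?
\end{question}

\begin{question}
Does Theorem \ref{th:1} have an analogue for totally disconnected self-similar sets in $\R^d$?
\end{question}

\begin{question}
For $\rho\ne1/3$, Theorem \ref{th:4} gives only the largest possible value of $l_{\rho,\la}$ and the parameters that attain it. What are the other values?
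\end{question}

\end{document}
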